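\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Cube moves on surfaces and the flip properties of $\alpha$-quads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melotti, Ramassamy and Th\'evenin used the Ising model to show that three tangential quads around a vertex can be flipped in a unique way. We extend this cube move from the Euclidean plane to all Riemannian surfaces and all strictly convex normed planes, and we characterize the hexagons in which it takes place. For planar $\alpha$-quads, defined by $AB^\alpha+CD^\alpha=AD^\alpha+BC^\alpha$, we then decide each of their four flip properties for every $\alpha\in[-\infty,+\infty]$. In particular, embeddings can always be flipped only when $\alpha=1$, and the conjectured cube move for $\alpha<1$ fails for every such $\alpha$, even inside convex hexagons. More generally, no other locally Lipschitz homogeneous relation between the pairs of opposite sides admits a cube move for embeddings.
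\end{abstract}

\section{Introduction}

In a resistor network, as in the Ising model, a vertex of degree three can be traded for a triangle with no effect on the rest of the graph \cite{Kennelly,Onsager}. Both models can be encoded by tilings by quadrilaterals. The tiles are orthodiagonal for resistor networks, and tangential for the Ising model, where the tilings are Chelkak's $s$-embeddings \cite{Chelkak,Chelkak2}. The star-triangle transformation then acts inside a hexagon $A_1\dots A_6$. It replaces an \emph{odd tiling}, in which a central point is joined to $A_1,A_3,A_5$, by an \emph{even tiling}, in which a central point is joined to $A_2,A_4,A_6$. This operation is the \emph{cube move}.

Melotti, Ramassamy and Th\'evenin \cite{MRT} placed both kinds of tiles in the family of \emph{$\alpha$-quads}, which satisfy $AB^\alpha+CD^\alpha=AD^\alpha+BC^\alpha$. Their main theorem is that for $\alpha=1$, the tangential case, the cube move exists and is unique. For $1<\alpha<+\infty$ they proved that it exists for \emph{realizations}, in which edges may cross. They conjectured that for every $\alpha\in[-\infty,1]$ a hexagon has exactly one odd tiling if and only if it has exactly one even tiling \cite[Conjecture 3.2]{MRT}, and they set the goal of finding the values of $\alpha$ for which each version of the move is available.

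The existence proof for $\alpha=1$ in \cite{MRT} goes through the propagation equations of the Ising model and elliptic functions. Later descriptions of $s$-embeddings and of their flip, by $t$-embeddings \cite[Section 10.3]{Affolter} or by Lorentz geometry \cite{ADMPS}, also use the Euclidean structure. Our first result is that this structure is not needed. On a surface, a \emph{$1$-quad} is a disc bounded by four geodesic arcs, each of them a shortest path in the disc, such that the two pairs of opposite sides have the same total length. The condition on shortest paths is automatic in the Euclidean plane, the hyperbolic plane, an open hemisphere or a strictly convex normed plane.

\begin{theorem}\label{thm:surface}
Let $\Sigma$ be a Riemannian surface, a strictly convex normed plane, or any locally straight surface (Definition~\ref{def:straight}). Let $H\subset\Sigma$ be a closed disc bounded by a geodesic hexagon $A_1\dots A_6$. Write $\ell_i$ for the length of the side $A_iA_{i+1}$ and $d_H$ for the distance measured inside $H$. The following are equivalent:
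\begin{enumerate}[label=(\roman*)]
\item $H$ has an odd tiling by $1$-quads;
\item $H$ has an even tiling by $1$-quads;
\item the sides are shortest paths in $H$, one has $\ell_1+\ell_3+\ell_5=\ell_2+\ell_4+\ell_6$, and
\begin{equation}\label{eq:diag}
d_H(A_i,A_{i+3})>\ell_i-\ell_{i+1}+\ell_{i+2}\qquad(i=1,2,3).
\end{equation}
\end{enumerate}
When they hold, the central points in (i) and (ii) are unique.
\end{theorem}

There is no assumption on the curvature of $\Sigma$, nor on the size or convexity of $H$. The proof combines the $1$-Lipschitz function which Chelkak attaches to an $s$-embedding \cite{Chelkak2} with an additively weighted Voronoi diagram. The idea of replacing hyperbolas by such diagrams in non-Euclidean metrics is taken from Eppstein \cite{Eppstein}. In the plane, inequalities of the type \eqref{eq:diag}, with the Euclidean distance in place of $d_H$, appear in Galashin's reconstruction of $t$- and $s$-embeddings from their boundary \cite{Galashin}.

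The metric may thus be changed freely, but the exponent may not. Our second result settles all the flip properties of \cite{MRT} in the Euclidean plane. They are recalled in Definition~\ref{def:flip}.

\begin{theorem}\label{thm:class}
Let $\alpha\in[-\infty,+\infty]$.
\begin{enumerate}[label=(\alph*)]
\item The flip property for $\alpha$-realizations holds if and only if $1<\alpha<+\infty$.
\item The unique flip property for $\alpha$-realizations holds if and only if $\alpha=2$.
\item The proper flip property for $\alpha$-embeddings, with or without uniqueness, holds if and only if $\alpha=1$.
\item Among convex hexagons, the proper flip property, with or without uniqueness, holds if and only if $\alpha\in\{1,2\}$.
\end{enumerate}
\end{theorem}

The ``if'' parts of (a) and (c) are the theorems of \cite{MRT}, and that of (b) is Steiner's theorem, see \cite{KLRR}. Note that (c) excludes $\alpha=2$. The proper flip property of $2$-embeddings, quoted as known in \cite[Section 2.2]{MRT}, needs a restriction such as convexity; Proposition~\ref{prop:two} gives an example with integer vertices. The examples behind (d) also show that the conjecture above fails for every $\alpha<1$.

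\begin{theorem}\label{thm:conj}
For every $\alpha\in[-\infty,2)\setminus\{1\}$ there is a strictly convex hexagon with exactly one even tiling by $\alpha$-quads and no odd one. The three tiles are convex.
\end{theorem}

We next count central points for realizations. Let $n(\alpha)$ be the supremum of the number of positions of the point joined to $A_1,A_3,A_5$, over all hexagons in which neither $A_1,A_3,A_5$ nor $A_2,A_4,A_6$ are aligned. Simulations led to the expectation that $n(\alpha)\le2$ for $\alpha<1$ and $n(\alpha)\le3$ for $\alpha>1$ \cite[end of Section 4]{MRT}. The first bound holds exactly down to $\alpha=-2$, and the second only at $\alpha=2$.

\begin{theorem}\label{thm:count}
Let $\alpha\in\R$. Then $n(2)=1$, and $n(\alpha)\le2$ for $-2\le\alpha\le1$. On the other hand, $n(\alpha)\ge4$ for $\alpha<-2$, and $n(\alpha)\ge5$ for $\alpha>1$, $\alpha\ne2$.
\end{theorem}

Finally, given a symmetric function $f$, an \emph{$f$-quadrilateral} is one with $f(AB,CD)=f(BC,AD)$. The closing question of \cite{MRT} asks whether homogeneous functions give flip properties beyond those of $\alpha$-quads. Under regularity assumptions they do not.

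\begin{theorem}\label{thm:f}
Let $f:(0,\infty)^2\to\R$ be symmetric, homogeneous and non-constant.
\begin{enumerate}[label=(\alph*)]
\item If $f$ is locally Lipschitz, then $f$-quadrilaterals have the proper flip property if and only if they are the $1$-quads.
\item If $f$ is real analytic and $\partial_xf$ does not vanish, then $f$-quadrilaterals have the flip property if and only if they are the $\alpha$-quads for some $1<\alpha<+\infty$.
\end{enumerate}
\end{theorem}

\subsection*{Organization of the paper}

Section~\ref{sec:def} fixes the vocabulary, in the plane and on surfaces. Theorem~\ref{thm:surface} is proved in Section~\ref{sec:one}. Section~\ref{sec:other} deals with embeddings for $\alpha\neq1$ and contains the proofs of Theorem~\ref{thm:conj} and of Theorem~\ref{thm:class}(c),(d). Section~\ref{sec:real} deals with realizations and contains the proofs of Theorem~\ref{thm:count} and of Theorem~\ref{thm:class}(a),(b). Theorem~\ref{thm:f} is proved in Section~\ref{sec:f}.

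\section{Definitions}\label{sec:def}

\subsection{Centers, tilings and flip properties}

For $\alpha\in\R$ put $\phi(r)=r^\alpha/\alpha$, or $\phi(r)=\ln r$ if $\alpha=0$, so that $\phi'(r)=r^{\alpha-1}$. A quadrilateral $ABCD$ of the Euclidean plane, possibly self-crossing, is an \emph{$\alpha$-quad} if
\[\phi(AB)+\phi(CD)=\phi(AD)+\phi(BC).\]
For $\alpha=+\infty$ the condition is $\max(AB,CD)=\max(AD,BC)$, and for $\alpha=-\infty$ maxima are replaced by minima. A \emph{kite}, meaning that $\{AB,CD\}=\{AD,BC\}$, is an $\alpha$-quad for all $\alpha$.

A hexagon has six distinct vertices $A_i$, indexed modulo $6$, and side lengths $\ell_i=A_iA_{i+1}$. It is \emph{admissible} if neither its odd vertices nor its even vertices are aligned. A simple hexagon is identified with the closed region that it bounds.

\begin{definition}
A point $M$ is an \emph{odd center} of a hexagon if $MA_iA_{i+1}A_{i+2}$ is an $\alpha$-quad for $i=1,3,5$. If moreover the hexagon is simple and the \emph{spokes} $MA_1,MA_3,MA_5$ run through its interior and cut it into these three quads, we speak of an \emph{odd tiling}. Even centers and tilings are defined with $i=2,4,6$.
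\end{definition}

In the language of \cite{MRT}, centers give $\alpha$-realizations and tilings give $\alpha$-embeddings. Shifting the labels exchanges odd and even.

\begin{definition}[\cite{MRT}]\label{def:flip}
The \emph{flip property} holds if an admissible hexagon has an odd center exactly when it has an even center. The \emph{proper flip property} is the same statement for tilings. The \emph{unique} versions also require that there be at most one center, respectively one tiling, of each parity.
\end{definition}

For $\alpha\in\R$ we set
\[g_i(M)=\phi(MA_{i-1})-\phi(MA_{i+1}).\]
Then $M$ is an odd center if and only if $g_i(M)=g_i(A_i)$ for all even $i$, and an even center if and only if this holds for all odd $i$. The level sets of the $g_i$ are the \emph{construction curves}. We use three facts about them from \cite[Sections 2.3, 3.1 and 4.1]{MRT}:
\begin{enumerate}[label=(C\arabic*)]
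\item each construction curve is connected;
\item for $\alpha>1$, if $A_{i-1}$ and $A_{i+1}$ lie on the $x$-axis, each level set of $g_i$ is a graph $x=\psi(y)$, $y\in\R$, where $\psi$ is even, $C^1$ and $o(|y|)$ at infinity;
\item for $\alpha=1$, if $A_1,A_3,A_5$ are not aligned, a level set of $g_2$ and a level set of $g_4$ have at most two common points.
\end{enumerate}

\subsection{Polygons on surfaces}

\begin{definition}\label{def:straight}
Let $\Sigma$ be a surface without boundary, with a length metric $d$ inducing its topology. An open set $V\subset\Sigma$ homeomorphic to the plane is \emph{straight} if it carries a family of \emph{lines}, each closed in $V$ and isometric to an open interval, such that:
\begin{itemize}
\item two distinct points of $V$ lie on exactly one line, and the arc of this line between them, called a \emph{segment}, is the only shortest path joining them in $\Sigma$;
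\item the complement of a line in $V$ has two components, called half-planes, and each is convex, that is, contains the segment between any two of its points.
\end{itemize}
The surface is \emph{locally straight} if the straight sets form a basis of its topology.
\end{definition}

Small geodesic balls of a Riemannian surface are straight, and so are the convex open subsets of a strictly convex normed plane. In a straight set, two distinct lines that meet must cross, because half-planes are convex. Hence two distinct, non-opposite rays from a point bound two sectors, one of which is an intersection of two half-planes and is convex.

A geodesic is a path that is locally a segment. A \emph{polygon} $P\subset\Sigma$ is a closed topological disc whose boundary consists of finitely many geodesic arcs, its sides. We write $d_P$ for its intrinsic distance. In a small straight neighborhood of a point $z\in P$, the polygon is the whole neighborhood or a closed sector with apex $z$. So it contains the segment from $z$ to each of its nearby points. It follows that $(P,d_P)$ is compact, that shortest paths in $P$ exist, and that they begin and end with segments. An odd tiling of a hexagon $H\subset\Sigma$ consists of three geodesic spokes, from an interior point to $A_1,A_3,A_5$, which cut $H$ into three $1$-quads. Even tilings are defined likewise.

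\begin{lemma}\label{lem:fork}
A shortest path in $P$ is a geodesic away from the vertices. Moreover, let $\sigma_1,\sigma_2$ be segments of $P$ arriving at $z$ from different directions, and let $\gamma$ be a segment of $P$ leaving $z$. If $z$ is a vertex, assume that $\sigma_1,\sigma_2$ lie on the two sides. Then the concatenations $\sigma_1\gamma$ and $\sigma_2\gamma$ are not both shortest paths in $P$.
\end{lemma}

\begin{proof}
Near a point $z$ which is not a vertex, $P$ is convex, so a shortest path through $z$ follows a line. Only one direction is opposite to $\gamma$, which settles this case.

Let $z$ be a vertex. The claim is clear if $\gamma$ runs back along a side. Otherwise $\gamma$ splits the sector of $P$ at $z$ into two closed sectors, at most one of which contains the ray opposite to $\gamma$. The other one is convex and bounded by non-opposite rays, so a chord across it shortens the corresponding path.
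\end{proof}

\section{The cube move for $\alpha=1$ on surfaces}\label{sec:one}

Condition (iii) of Theorem~\ref{thm:surface} is invariant under shifting the labels, because the relation between the $\ell_i$ makes the right-hand side of \eqref{eq:diag} the same for $i$ and $i+3$. It is therefore enough to study odd tilings.

\subsection{Height functions}

Let $U:H\to\R$ be $1$-Lipschitz for $d_H$. A non-constant path is \emph{ascending} if the increase of $U$ along it equals its length. Such a path is a shortest path in $H$. Subpaths and concatenations of ascending paths are ascending. We call $U$ a \emph{height function} if every side of $H$, run from its odd end to its even end, is ascending.

\begin{lemma}\label{lem:asc}
For any height function:
\begin{enumerate}[label=(\alph*)]
\item no ascending path starts at an even vertex or ends at an odd vertex;
\item an ascending path that meets the relative interior of a side is contained in that side;
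\item two ascending paths issued from distinct odd vertices can meet only at a point where both of them end.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An ascending path starting at an even vertex could be preceded by either of the two sides, contrary to Lemma~\ref{lem:fork}. The other case is symmetric.

(b) Suppose that the path continues after a point $z$ of the open side. Preceded by the part of the side below $z$, this continuation is ascending, hence geodesic at $z$. So it follows the side. The same holds before $z$. Thus the path could leave the side only at one of its ends, which (a) forbids.

(c) Let $z$ be the first point of one path that lies on the other. By (a) and (b), $z$ is an even vertex or an interior point of $H$. In the first case both paths end there. In the second case they arrive at $z$ from different directions. A continuation of either one would be an ascending continuation of both, contrary to Lemma~\ref{lem:fork}.
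\end{proof}

Part (c) is a version of the non-crossing property of Voronoi cells used in \cite{Eppstein}. Height functions will be built with McShane's extension formula \cite{McShane}.

\begin{lemma}\label{lem:ext}
Let $P$ be a polygon whose vertices are alternately called low and high. Let $Q:\partial P\to\R$ increase at unit speed along each side, from its low end to its high end. If $Q(B)-Q(A)\le d_P(A,B)$ for every low vertex $A$ and every high vertex $B$, then
\begin{equation}\label{eq:U}
U(x)=\min_{A\text{ low}}\bigl(Q(A)+d_P(A,x)\bigr)
\end{equation}
is a $1$-Lipschitz extension of $Q$. On each side, the minimum is attained by its low end.
\end{lemma}

\begin{proof}
Clearly $U$ is $1$-Lipschitz. Let $x$ lie on a side with low end $A'$ and high end $B$. For every low $A$,
\[Q(A)+d_P(A,x)\ge Q(B)-d_P(x,B)\ge Q(x)\ge Q(A')+d_P(A',x).\qedhere\]
\end{proof}

\subsection{Necessity and uniqueness}

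\begin{proposition}\label{prop:nec}
If $H$ has an odd tiling, then (iii) holds, and all odd tilings of $H$ have the same center.
\end{proposition}

\begin{proof}
Let $A_0$ be the center. Call $A_1,A_3,A_5$ low and $A_0,A_2,A_4,A_6$ high. The three $1$-quad relations say that there is a function $Q$ on the union of the nine edges which increases at unit speed from the low end to the high end of each. In a tile, every low vertex is joined to every high vertex by a side, which is a shortest path of the tile. So Lemma~\ref{lem:ext} extends $Q$ to each tile.

The resulting function on $H$ is $1$-Lipschitz for $d_H$. Indeed, each point $z$ is joined to every nearby point $x$ by a segment lying in one tile, so the values at $z$ and $x$ differ by at most $d(z,x)$. By compactness, the increase along any path is then at most its length.

We have found a height function for which the spokes, run towards $A_0$, are ascending. Hence sides and spokes are shortest paths in $H$, and $\ell_1+\ell_3+\ell_5=\ell_2+\ell_4+\ell_6$. Also
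\[d_H(A_1,A_4)\ge Q(A_4)-Q(A_1)=\ell_1-\ell_2+\ell_3.\]
Equality would give an ascending path from $A_1$ to $A_4$. It would meet one of the spokes $A_3A_0$ and $A_5A_0$, whose union separates $A_1$ from $A_4$, contrary to Lemma~\ref{lem:asc}(c). The other two diagonals are treated alike. This proves (iii).

We may now apply Lemma~\ref{lem:ext} to $H$ itself. The height function $U$ given by \eqref{eq:U} depends only on $H$, up to a constant. The spokes of any odd tiling are shortest paths in $H$, and the value of $Q(A_i)+d_H(A_i,\cdot)$ at its center is the same for $i=1,3,5$. So these spokes are ascending for $U$. Suppose that a second odd tiling has center $A_0'\neq A_0$, lying for instance in the tile $A_0A_1A_2A_3$. Then its spoke $A_5A_0'$ meets $A_1A_0$ or $A_3A_0$, again contrary to Lemma~\ref{lem:asc}(c).
\end{proof}

\subsection{Existence}

We use the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} in the following form. If the boundary of a closed disc is divided into three arcs, and if the disc is covered by three closed sets containing these three arcs respectively, then the three sets have a common point.

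\begin{proof}[Proof of Theorem~\ref{thm:surface}]
By Proposition~\ref{prop:nec}, it remains to show that (iii) implies (i). The relation between the $\ell_i$ provides a function $Q$ on $\partial H$ which increases at unit speed from odd to even vertices. The rest of (iii) gives the hypothesis of Lemma~\ref{lem:ext}, so \eqref{eq:U} defines a height function $U$. For odd $i$ let
\[V_i=\{x\in H: U(x)=Q(A_i)+d_H(A_i,x)\}.\]
These closed sets cover $H$, and $V_i$ contains the two sides at $A_i$. Hence they have a common point $A_0$. For odd $i$ choose a shortest path $\gamma_i$ in $H$ from $A_i$ to $A_0$. Along it, $U$ increases at unit speed.

Suppose that $A_0$ lies on a side, with even end $A_j$. Then $\gamma_{j+3}$, followed by the part of this side from $A_0$ to $A_j$, is an ascending path from $A_{j+3}$ to $A_j$. This contradicts \eqref{eq:diag}, so $A_0$ is an interior point.

By Lemma~\ref{lem:asc}(a),(b), the path $\gamma_i$ meets $\partial H$ only at $A_i$. In particular it is a geodesic. By Lemma~\ref{lem:asc}(c), the three paths meet only at $A_0$, so they cut $H$ into three quadrilaterals. All the sides of these are ascending. They are therefore shortest paths, and their lengths are increments of $U$, which gives the $1$-quad relations.
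\end{proof}

\section{The cube move for $\alpha\neq1$}\label{sec:other}

From now on we work in the Euclidean plane. For finite $\alpha\ne1,2$ we start from a hexagon made of two $\alpha$-quads $A_2A_3A_4A_5$ and $A_5A_6A_1A_2$. Then $A_2$ is an odd center and $A_5$ is an even center. A perturbation will push the even center inside, while the next lemma keeps the odd center outside.

\begin{lemma}\label{lem:out}
Let $\alpha\in\R$ and let $H$ be a convex hexagon, possibly with flat angles, containing no odd center other than $A_2$. Suppose that the scalar products of $\nabla g_2(A_2)$ with $A_1-A_2$ and with $A_3-A_2$ are non-zero and of the same sign. Then no convex hexagon close enough to $H$ has an odd tiling.
\end{lemma}

\begin{proof}
Consider convex hexagons tending to $H$, each with an odd tiling of center $M$. Every limit point of $M$ is an odd center of $H$; for $\alpha\le0$ it is not an odd vertex, since the values $g_i(M)$, $i$ even, stay bounded. So $M$ tends to $A_2$. In each of these hexagons $M-A_2$ is a positive combination of $A_1-A_2$ and $A_3-A_2$. Hence $g_2$ is eventually strictly monotone on $[A_2M]$, which contradicts $g_2(M)=g_2(A_2)$.
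\end{proof}

\subsection{The case $\alpha<2$}

\begin{proof}[Proof of Theorem~\ref{thm:conj} for finite $\alpha$]
Fix $K\ge1$ with $K|\alpha-1|>1$. Let $L\to\infty$ and put
\[A_3=(-1,0),\quad A_5=(0,0),\quad A_1=(1,0),\quad A_2=(-K,L).\]
For $M=(x,y)$ and $\xi\in[-1,1]$ let $u_M(\xi)=\phi(r)$, where $r^2=(\xi-x)^2+y^2$. Then
\begin{equation}\label{eq:u}
u_M'(\xi)=(\xi-x)r^{\alpha-2},\qquad u_M''(\xi)=r^{\alpha-2}\Bigl(1+(\alpha-2)\frac{(\xi-x)^2}{r^2}\Bigr).
\end{equation}
Since $\alpha<2$, the function $u'_{A_2}$ tends to $0$ uniformly. By the intermediate value theorem there are points $A_4,A_6$ on the $x$-axis, tending to $(-\frac12,0)$ and $(\frac12,0)$, such that $A_2A_3A_4A_5$ and $A_5A_6A_1A_2$ are $\alpha$-quads. As a region, the hexagon $H=A_1\dots A_6$ is the triangle $A_1A_2A_3$.

\emph{Step 1: for large $L$, Lemma~\ref{lem:out} applies to $H$.} Let $M=(x,y)\in H$ be an odd center, depending on $L$. Then $u_M-u_{A_2}$ takes the same value at $-1$, $0$ and $1$. If $y$ stayed bounded along a subsequence, a limit point of $M$ would be equidistant from three aligned points. So $y\to\infty$. By Rolle's theorem $u_M''$ and $u_{A_2}''$ agree somewhere. As $x$ is bounded, \eqref{eq:u} gives $y/L\to1$, and hence $x\to-K$.

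Now $g_2(M)=\int_{-1}^1u_M'$. At all points of $H$ with $y/L\to1$ we deduce that
\[\partial_xg_2=-2L^{\alpha-2}(1+o(1)),\qquad \partial_yg_2=2(\alpha-2)KL^{\alpha-3}(1+o(1)).\]
Therefore, uniformly in $\xi\in[-1,1]$,
\[\langle\nabla g_2,(\xi,0)-A_2\rangle=-2L^{\alpha-2}\bigl(\xi+(\alpha-1)K+o(1)\bigr).\]
By the choice of $K$ this is non-zero and of constant sign. Taking $\xi=\pm1$ gives the sign condition of the lemma. Moreover, if $M\neq A_2$, then $g_2$ is strictly monotone on $[A_2M]$, which is impossible. So $M=A_2$.

\emph{Step 2: for large $L$, the only even center in $H$ is $A_5$.} Let $M=(x,y)\in H$ be another one. The number $t=\phi(MA_j)-\phi(A_5A_j)$ is the same for $j=2,4,6$. It is positive, because $A_5$ lies on $[A_4A_6]$ and $M\ne A_5$. The inequality $MA_2>A_5A_2$ reads
\[x(x+2K)>y(2L-y)\ge Ly\ge0.\]
As $-K\le x\le1$, we get $x>0$ and $y<(2K+1)x/L$. The inequality $MA_6>A_5A_6$ reads $x^2+y^2>(1+o(1))x$. Together these force $M\to(1,0)$. Then $t\to0$ according to $j=6$, while $t\to\phi(\frac32)-\phi(\frac12)$ according to $j=4$, a contradiction.

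\emph{Step 3: perturbation.} Fix a large $L$. At $M=A_5$ the gradients of $\phi(MA_4)$ and $\phi(MA_6)$ are horizontal and distinct, and that of $\phi(MA_2)$ is not horizontal. So $(g_1,g_3)$ has an invertible differential at $A_5$. By Step 2, compactness and the inverse function theorem, every convex hexagon close to $H$ contains at most one even center.

Keep $A_2,A_4,A_6$ fixed, so that the functions $g_1,g_3,g_5$ do not change. For odd $i$ we have $g_i(A_i)=g_i(A_5)$. We also have $\partial_xg_i(A_i)\ne0$, because $A_2$ contributes only $O(L^{\alpha-2})$ to this derivative. Choose $M$ close to $A_5$ in the open triangle $A_2A_4A_6$, and a small $\eta>0$. The implicit function theorem gives points $A_1',A_3',A_5'$ close to $A_1,A_3,A_5$, with respective ordinates $\eta,\eta,-\eta^2$, such that $g_i(A_i')=g_i(M)$.

The ordinates of $A_3',A_4,A_5',A_6,A_1'$ are $\eta,0,-\eta^2,0,\eta$, so the new hexagon is strictly convex. The point $M$ is the center of its only even tiling, and the tiles are convex because $M$ is inside the triangle $A_2A_4A_6$. By Step 1 there is no odd tiling.
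\end{proof}

\subsection{The case $\alpha\geq2$}

\begin{proposition}\label{prop:big}
For $2<\alpha<+\infty$, some strictly convex hexagon has an even tiling and no odd tiling.
\end{proposition}

\begin{proof}
Take $A_2,A_1,A_6$ in this order on a circle of center $A_5$ and large radius $L$, with $A_1A_2=A_1A_6=1$. On the other side of the line $A_2A_5$, let $A_4$ and $A_3$ be the images of $A_5$ under the rotations about $A_2$ of angles $\epsilon$ and $2\epsilon$. For small $\epsilon>0$ we get a strictly convex hexagon $H$, made of two kites, whose angle at $A_5$ is obtuse.

Since $A_4A_3=A_4A_5$, an odd center in $H$ satisfies $MA_3=MA_5$ and lies on $[A_2A_4]$. In the limit $\epsilon=0$, the derivative of $g_2$ along this segment, at distance $s\in[0,L]$ from $A_2$, is
\[\Bigl(1+s^2-\frac sL\Bigr)^{\alpha/2-1}\Bigl(s-\frac1{2L}\Bigr)+(L-s)^{\alpha-1}.\]
This is positive: the first term is positive for $s>\frac1{2L}$, and at least $-\frac1{2L}$ otherwise. The derivative of $g_2$ at $A_2$ in the direction of $A_1$ is $\frac12L^{\alpha-2}-1>0$. Both inequalities persist for small $\epsilon$, so Lemma~\ref{lem:out} applies to $H$.

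As the angle at $A_5$ is obtuse, $g_5$ initially decreases along $A_5A_4$ and increases along $A_5A_6$. So there are interior points $M$, arbitrarily close to $A_5$, with $g_5(M)=g_5(A_5)$. For $i=1,3$ the value $g_i(M)$ is close to $g_i(A_5)=g_i(A_i)$, and $\nabla g_i(A_i)\ne0$. A small displacement of $A_1$ and $A_3$ therefore makes $M$ the center of an even tiling.
\end{proof}

\begin{proposition}\label{prop:two}
For $\alpha=2$, the unique proper flip property holds among convex hexagons, but the proper flip property fails in general.
\end{proposition}

\begin{proof}
The $2$-quads are those with perpendicular diagonals. The $g_i$ are affine, and an admissible hexagon has at most one center of each parity. Let $A_0$ be the center of an odd tiling of a counterclockwise hexagon. The tiles have positive area, so in complex notation
\[A_j-A_0=-\mathrm{i}\,c_j(A_{j+1}-A_{j-1}),\qquad c_j>0\quad(j=2,4,6).\]
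Let $A_7$ be the barycenter of $A_1,A_3,A_5$ with weights $1/c_4,1/c_6,1/c_2$, as in the classical star-triangle formula. Then $A_7-A_1$ is parallel to
\[c_2(A_3-A_1)+c_6(A_5-A_1)=\mathrm{i}(A_2-A_6),\]
and similarly at $A_3$ and $A_5$. So $A_7$ is an even center. It is interior to the triangle $A_1A_3A_5$, hence gives a tiling if the hexagon is convex.

Now take
\begin{gather*}
A_1=(5,0),\quad A_2=(40,20),\quad A_3=(3,4),\\
A_4=(-16,0),\quad A_5=(3,-4),\quad A_6=(10,-5).
\end{gather*}
The origin is the center of an odd tiling by three kites. The only even center is $A_7=(4,\frac65)$, and the segment $[A_7A_6]$ crosses the side $[A_1A_2]$.
\end{proof}

\subsection{The cases $\alpha=\pm\infty$}

\begin{proposition}\label{prop:inf}
There is a strictly convex hexagon which, for $\alpha=+\infty$, has an odd tiling and no even center, and which, for $\alpha=-\infty$, has exactly one even tiling, with convex tiles, and no odd center.
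\end{proposition}

\begin{proof}
Suppose that the $\ell_i$ are pairwise distinct. We claim that for $\alpha=+\infty$ a point is a center if and only if its three spokes have a common length, at least $\max_i\ell_i$. This condition is clearly sufficient. Conversely, up to relabeling, let $M$ be an odd center and let $\ell_1$ be the longest side. The relation $\max(MA_1,\ell_2)=\max(MA_3,\ell_1)$ gives $MA_1\ge\ell_1$. Then $\max(MA_5,\ell_6)=\max(MA_1,\ell_5)$ gives $MA_5=MA_1$, and the third relation gives $MA_3=MA_5$. For $\alpha=-\infty$ the same holds with a common length at most $\min_i\ell_i$.

Let $A_1A_3A_5$ be an equilateral triangle of circumradius $1$. Place $A_2,A_4,A_6$ just outside the midpoints of its sides, so that the $\ell_i$ are distinct. They are close to $\sqrt3/2$, whereas the circumradius of $A_2A_4A_6$ is close to $1/2$. Each of the two triangles contains its circumcenter in its interior, and the result follows.
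\end{proof}

This completes the proof of Theorem~\ref{thm:conj}. Parts (c) and (d) of Theorem~\ref{thm:class} follow from Theorems~\ref{thm:surface} and~\ref{thm:conj} and Propositions~\ref{prop:big}--\ref{prop:inf}.

\section{The cube move for $\alpha$-realizations}\label{sec:real}

\subsection{Existence}

\begin{proposition}\label{prop:noreal}
The flip property fails for every real $\alpha\le1$.
\end{proposition}

\begin{proof}
For a small $\eta>0$, take
\begin{gather*}
A_1=(-1,0),\quad A_2=(-3,1),\quad A_3=(0,\eta),\\
A_4=(3,1),\quad A_5=(1,0),\quad A_6=(0,-2).
\end{gather*}
Each odd vertex is equidistant from its two neighbors, so the circumcenter of $A_2A_4A_6$ is an even center. An odd center $M$ satisfies $MA_1=MA_5$, so it lies on the $y$-axis. Hence $MA_1\ge1$ and $MA_3\le MA_1+\eta$. As $\phi'\le1$ on $[1,\infty)$,
\[\eta\ge\phi(MA_3)-\phi(MA_1)=\phi(A_2A_3)-\phi(A_2A_1)\ge\phi(3)-\phi(\sqrt5),\]
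which is false for small $\eta$.
\end{proof}

The analogue of \eqref{eq:diag} restores the move for all exponents.

\begin{proposition}
Let $\alpha\in\R$. Suppose that $\sum_i(-1)^i\phi(\ell_i)=0$ and that
\[\phi(A_iA_{i+3})>\phi(\ell_i)-\phi(\ell_{i+1})+\phi(\ell_{i+2})\qquad(i=1,2,3).\]
Then the hexagon has both an odd center and an even center.
\end{proposition}

\begin{proof}
By symmetry we only look for an odd center. Choose numbers $Q_1,\dots,Q_6$ such that $Q_j-Q_i=\phi(A_iA_j)$ for each side with $i$ odd and $j$ even. For odd $i$ put $v_i(M)=Q_i+\phi(MA_i)\in[-\infty,\infty)$. The odd centers are the solutions of $v_1=v_3=v_5$. Suppose that there are none. At $A_2$ we have $v_1=v_3<v_5$, so by (C1) this holds on the whole curve $\{v_1=v_3\}$. The same goes for the other two curves. Hence the largest $v_i$ is everywhere attained by a single index, which must be constant on the plane. But this index is $5$ at $A_2$ and $1$ at $A_4$.
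\end{proof}

\subsection{The number of centers}

The map $F=(g_2,g_4)$ depends only on $A_1,A_3,A_5$, and all odd centers lie in one of its fibers. Conversely, if $A_1,A_3,A_5$ are not aligned, a fiber containing a regular point is the set of odd centers of an admissible hexagon: choose $A_2,A_4,A_6$ in general position on the level curves of $g_2,g_4,g_6$ through that point.

Let $\Phi(v)=\phi(|v|)$ and $\iota(v)=\nabla\Phi(v)=|v|^{\alpha-2}v$. The Jacobian of $F$ is
\begin{equation}\label{eq:J}
J(M)=\det(p_3-p_1,p_5-p_1),\qquad p_i=\iota(A_i-M).
\end{equation}
For $\alpha<1$ we compare its signs at two points $M\ne M'$ of a fiber. As in the uniqueness proof of \cite{MRT}, we exchange the roles of centers and vertices: $F(M)=F(M')$ means that $A_1,A_3,A_5$ lie on one level set of
\[G(X)=\phi(XM')-\phi(XM).\]
We call $p=\iota(X-M)$ the \emph{chart at $M$}. For $\alpha<1$ it is an orientation-reversing homeomorphism of the sphere $\R^2\cup\{\infty\}$, sending $M$ to $\infty$ and $\infty$ to $0$.

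The next lemma is an instance of the argument behind Loeper's maximum principle in optimal transport \cite{Loeper}. The threshold $-2$ is the known one for the Ma--Trudinger--Wang condition for power costs \cite{TW}, \cite[Section 3.4]{Loeper}. We include the computation.

\begin{lemma}\label{lem:mtw}
Let $\alpha<1$ and $\beta=\frac{2-\alpha}{1-\alpha}>1$. For distinct non-zero vectors $p,q$, let $\nu$ be a unit normal to $q-p$ and put
\begin{align*}
h(w)&=|w|^\beta+(\alpha-2)|w|^{\beta-2}\langle w,\nu\rangle^2,\\
\Delta(p,q)&=h(q)-h(p)-\langle\nabla h(p),q-p\rangle.
\end{align*}
\begin{enumerate}[label=(\alph*)]
\item If the restriction of $G$ to a straight line of the chart at $M$ is critical at $X\notin\{M,M',\infty\}$, its second derivative there is a positive multiple of $\Delta(p,q)$, where $p=\iota(X-M)$ and $q=\iota(X-M')$.
\item If $-2\le\alpha<1$, then $\Delta>0$.
\item If $\alpha<-2$, there are $p,q$ with $\Delta(p,q)\Delta(q,p)<0$.
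\end{enumerate}
\end{lemma}

\begin{proof}
(a) Parametrize the line affinely, and denote derivatives by dots. We have $\dot G=\langle q-p,\dot X\rangle=0$, so we may rescale the parameter to get $\dot X=\nu$. Since $D^2\Phi(v)(\nu,\nu)=h(\iota(v))$,
\[\ddot G=h(q)-h(p)+\langle q-p,\ddot X\rangle.\]
Differentiating $\nabla\Phi(X-M)=p$ twice gives
\[D^2\Phi\,\ddot X=-\nabla(h\circ\iota)=-D^2\Phi\,\nabla h(p).\]
The matrix $D^2\Phi$ is invertible, so $\ddot X=-\nabla h(p)$.

(b), (c) We study the convexity of $h$ on the line through $p$ and $q$. If this line contains $0$, then $h(w)=|w|^\beta$ on it, which is strictly convex. Otherwise, by homogeneity, we may assume that it is at distance $1$ from $0$. In terms of arc length $s$, we then have $h=z^{\beta/2}+(\alpha-2)z^{\beta/2-1}$ with $z=1+s^2$, and
\[\frac{d^2h}{ds^2}=\frac{\beta}{1-\alpha}\,z^{\beta/2-3}\Bigl[(z-\alpha^2)^2-\alpha(\alpha+2)(\alpha-1)^2\Bigr].\]
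For $-2\le\alpha\le0$ the bracket is positive except for at most one $z$. For $0<\alpha<1$ it increases on $[1,\infty)$, starting from $(1-\alpha)^2$. In both cases $h$ is strictly convex, which gives (b).

For $\alpha<-2$ the bracket has a simple zero $z>1$, so $h$ has an inflection point $s_0$ with $h'''(s_0)\neq0$. Take $p,q$ at the parameters $s_0-\eta$ and $s_0+\eta$. Then $\Delta(p,q)$ and $-\Delta(q,p)$ are both equivalent to $-\frac23h'''(s_0)\eta^3$ as $\eta\to0$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For $\alpha=2$ the map $F$ is an affine bijection, and the case $\alpha=1$ is (C3).

\emph{The case $-2\le\alpha<1$.} Let $M\neq M'$ lie in one fiber, and let $\lambda$ be the common value of $G$ at $A_1,A_3,A_5$. The function $G$ is continuous from the sphere to $[-\infty,+\infty]$, with $G(\infty)=0$. It attains its maximum only at $M$ and its minimum only at $M'$; for $0<\alpha<1$ this follows from the strict subadditivity of $\phi$. So $\lambda$ lies strictly between these two values.

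On a straight line of the chart at $M$, the function $G$ has no local maximum, even a non-strict one. Away from $M'$ and $\infty$ this follows from Lemma~\ref{lem:mtw}(a),(b), and $M'$ is a strict minimum. A line of the chart through $p=0$ corresponds to a line of the plane through $M$, on one half of which $G>0=G(\infty)$. Consequently the value of $G$ inside a segment of the chart is less than the larger of its values at the ends.

It follows that in this chart $\{G<\lambda\}$ is a non-empty bounded convex open set, whose boundary is $\{G=\lambda\}$ and contains no three aligned points. By \eqref{eq:J}, $J(M)\ne0$, and its sign records the cyclic order of $A_1,A_3,A_5$ on the Jordan curve $\{G=\lambda\}$, oriented as the boundary of $\{G<\lambda\}$. Exchanging $M$ and $M'$ replaces this region by $\{G>\lambda\}$, which induces the opposite orientation. Thus $J(M)J(M')<0$. Three numbers cannot have pairwise opposite signs, so $n(\alpha)\le2$.

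\emph{The case $\alpha<-2$.} Take $p,q$ from Lemma~\ref{lem:mtw}(c), and let $M=-\iota^{-1}(p)$ and $M'=-\iota^{-1}(q)$. The level curve of $G$ through the origin is smooth there. Apply Lemma~\ref{lem:mtw}(a) to $G$ in the chart at $M$ and to $-G$ in the chart at $M'$. It shows that the curvature of this curve at that point is non-zero, with the same sign in both charts. Choosing $A_1,A_3,A_5$ on the curve near the origin, we get $F(M)=F(M')$ and $J(M)J(M')>0$. After a small perturbation, using Sard's theorem, we may also assume that $A_1,A_3,A_5$ are not aligned and that $F(M)$ is a non-zero regular value.

The map $F$ tends to $0$ at infinity and to $\infty$ at $A_1,A_3,A_5$. So it has a well-defined degree over the connected set $\R^2\setminus\{0\}$. If $g_2=0$ at a point, then $g_4\ge\phi(A_1A_3/2)$ there, because $\phi<0$. Hence $F$ omits some non-zero values and its degree is $0$. The fiber of $M$ and $M'$ therefore contains at least two more points, at which $J$ has the opposite sign.

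\emph{The case $\alpha>1$, $\alpha\ne2$.} Start with $A_1=(-1,0)$, $A_3=(0,0)$ and $A_5=(1,0)$. For $M=(x,y)$ and $r_i=MA_i$, formula \eqref{eq:J} becomes
\[J(M)=y\,(r_1r_3r_5)^{\alpha-2}\bigl(r_1^{2-\alpha}-2r_3^{2-\alpha}+r_5^{2-\alpha}\bigr).\]
The last factor is a second difference of $\xi\mapsto r^{2-\alpha}$, where $r^2=(\xi-x)^2+y^2$. The second derivative of this function is $(2-\alpha)r^{-\alpha}\bigl(1-\alpha(\xi-x)^2/r^2\bigr)$. Follow the level curve $x=\psi(y)$ of $g_2$ through $(2,0)$, given by (C2). On it, $J$ has the sign of $(2-\alpha)(1-\alpha)$ for small $y>0$, and the sign of $2-\alpha$ for large $y$. These signs are opposite.

The even function $k(y)=g_4(\psi(y),y)$ has derivative $J/\partial_xg_2$, where $\partial_xg_2>0$. So it is not monotone on $(0,\infty)$, and some equation $k(y)=c$ has four simple solutions. They persist when $A_5$ is moved to $(1,\eta)$ with $\eta>0$ small, which leaves $g_2$ unchanged. By the mean value theorem and (C2), we now have $k(y)\sim\pm\eta|y|^{\alpha-1}$ as $y\to\pm\infty$. Thus $k-c$ has opposite signs at the two ends of $\R$, and four simple zeros cannot be all its zeros. Hence $n(\alpha)\ge5$.
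\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(a),(b)]
The flip property holds for $1<\alpha<+\infty$ by \cite[Section 4.2]{MRT}. It fails otherwise by Propositions~\ref{prop:inf} and~\ref{prop:noreal}. Part (b) follows from (a) and Theorem~\ref{thm:count}.
\end{proof}

\section{The cube move for $f$-quadrilaterals}\label{sec:f}

Centers, tilings and flip properties are defined for $f$-quadrilaterals as in Section~\ref{sec:def}. Kites are $f$-quadrilaterals for every symmetric $f$, and we test the flip properties on three kites. The first statement does not need homogeneity.

\begin{proposition}\label{prop:f}
Let $f$ be symmetric and differentiable at a point $(a,b)$ where $\partial_xf\ne\partial_yf$. Then some admissible hexagon has an odd tiling by kites and no even tiling by $f$-quadrilaterals.
\end{proposition}

\begin{proof}
Fix a small angle $\omega>0$ and let $\epsilon\to0$. In complex notation put $A_1=\epsilon$, $A_3=\epsilon e^{2\mathrm{i}\omega}$ and $A_5=\epsilon e^{-2\mathrm{i}\omega}$. Place $A_2,A_4,A_6$ on the rays of arguments $\omega,\pi,-\omega$, with $A_1A_2=b$, $A_3A_4=1$ and $A_1A_6=a$. The hexagon is admissible, and $0$ is the center of an odd tiling by kites.

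Let $M$ be the center of an even tiling. It lies inside the angle $A_1A_2A_3$ and inside the angle $A_5A_6A_1$. These angles shrink to two half-lines that cross at $0$, so $d=MA_1\to0$. Moreover $M$ lies on the same side as $0$ of each of the lines $A_1A_2$ and $A_1A_6$. Hence $M-A_1$ is a positive combination of $A_1-A_2$ and $A_1-A_6$, two vectors which make an angle less than $3\omega$. It follows that $\delta=MA_6-a$ and $\delta'=MA_2-b$ both lie in $[d\cos3\omega,d]$.

The tile $MA_6A_1A_2$ satisfies $f(a+\delta,b)=f(a,b+\delta')$. So $\delta\,\partial_xf-\delta'\,\partial_yf=o(d)$, the derivatives being taken at $(a,b)$. If even tilings exist for arbitrarily small $\epsilon$, we get
\[|\partial_xf-\partial_yf|\le(1-\cos3\omega)\bigl(|\partial_xf|+|\partial_yf|\bigr),\]
which is false for small $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
The ``if'' parts are contained in Theorem~\ref{thm:class}.

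(a) By Proposition~\ref{prop:f} and Rademacher's theorem, the proper flip property forces $\partial_xf=\partial_yf$ almost everywhere. Being locally Lipschitz, $f$ is then a function of $x+y$. Being homogeneous and non-constant, it equals $C(x+y)^m$ with $Cm\neq0$.

(b) Here $f$ is strictly monotone in each variable. If a spoke has length zero, the value of $f$ is understood as a limit. Fix $\rho_1,\rho_3,\rho_5>0$, and consider the admissible hexagons with $A_iA_{i\pm1}=\rho_i$ for odd $i$. Their triangles $A_1A_3A_5$ include a non-empty open set: erect isosceles triangles on the sides of a small equilateral triangle $A_2A_4A_6$, and note that each even vertex is then a transverse intersection of two circles centered at odd vertices.

Each of these hexagons has an even center, the circumcenter of $A_2A_4A_6$. By the flip property it has an odd center $M$, and the distances $r_i=MA_i$ solve
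\begin{equation}\label{eq:web}
f(r_i,\rho_j)=f(r_j,\rho_i)\qquad(i\neq j\text{ in }\{1,3,5\}).
\end{equation}
By monotonicity, at most three solutions have exactly one zero coordinate. The positive solutions of the two equations involving $r_3$ form an analytic arc through $(\rho_1,\rho_3,\rho_5)$, parametrized by $r_3$. Suppose that the third equation does not hold identically on this arc. Then only countably many triples $(r_1,r_3,r_5)$ occur. Each of them imposes a non-trivial polynomial condition on the triangle, namely the vanishing of the Cayley--Menger determinant of $M,A_1,A_3,A_5$. Countably many such conditions cannot cover an open set.

So all of \eqref{eq:web} holds along the arc. Let $R=\partial_xf/\partial_yf>0$. Differentiating at $r=\rho$ gives $dr_j=R(\rho_i,\rho_j)\,dr_i$, whence
\[R(\rho_1,\rho_3)R(\rho_3,\rho_5)=R(\rho_1,\rho_5).\]
By homogeneity $R(x,y)$ is a continuous function of $x/y$, and we have just shown that this function is multiplicative. So $R(x,y)=(x/y)^{\alpha-1}$ for some $\alpha\in\R$. Hence $f$ is constant on the level curves of $\phi(x)+\phi(y)$, which are connected, and $f$ is a strictly monotone function of this sum. The $f$-quadrilaterals are thus the $\alpha$-quads, and $\alpha>1$ by Proposition~\ref{prop:noreal}.
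\end{proof}

\begin{remark}
Part (b) is false for general smooth $f$. If $f$ vanishes whenever $x/y\notin[\frac12,2]$, then every point far enough from a hexagon is a center of both parities, and the flip property holds trivially.
\end{remark}

In two ranges, Theorem~\ref{thm:count} gives only lower bounds, and we do not know whether they are sharp.

\begin{question}
Is $n(\alpha)=4$ for all real $\alpha<-2$, and $n(\alpha)=5$ for all real $\alpha>1$ other than $2$?
\end{question}

\end{document}
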